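\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Y}{\mathcal Y}
\newcommand{\CL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Efficient Composite Likelihood for the Stochastic Migration Model at All Relative Panel Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the stochastic factor ordered Probit model for the ratings of $n$ firms over $T$ periods. The existing composite likelihood estimator has been shown to converge at rate $\sqrt T$ when $T/n\to0$, and it is inefficient. We study a composite likelihood built from blocks of $m+1$ consecutive cross-sections. Its global maximizer is asymptotically normal and fully efficient, with rate $\sqrt{nT}$ for all parameters but three. No relation between $n$ and $T$ is needed: $n$ can diverge at any speed or stay fixed above a constant, and an order $m$ proportional to $1+\log T/\log n$ always suffices. Under moderate factor sensitivities, a fixed order $m$ is efficient when $T=o(n^{2m})$, and we prove that this condition cannot be weakened. The case of fixed $T$ is also covered.
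\end{abstract}

\section{Introduction}

Banks that use internal ratings under the Basel rules must estimate how their borrowers move between rating classes, and how strongly these moves are correlated. A standard specification is the ordered Probit model with a common, serially correlated, unobserved factor [see Gagliardini, Gouri\'eroux (2005), Feng, Gouri\'eroux, Jasiak (2008)]. Its likelihood is an integral over the whole factor path, which motivates simpler estimation criteria.

Djogbenou, Gouri\'eroux, Jasiak, Bandehali (2021), henceforth DGJB, propose composite likelihoods based on expected migration matrices. Their main result, Proposition 3, states that the lag 1 estimator, CL(1), is asymptotically normal at rate $\sqrt T$. It assumes $n,T\to\infty$ with $T/n\to0$, a domination condition on the transition frequencies, and a nonsingular Hessian. This estimator is not efficient. It does not separate systemic from idiosyncratic risk, and it does not estimate the factor dynamics. The granularity approach of Gagliardini, Gouri\'eroux (2014) is efficient, but its theory requires $T^\nu/n=O(1)$ for some $\nu>1$.

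The obstacle to removing these restrictions is feedback. The number of firms in each class depends on past factor values, and is therefore informative about the current one. A criterion that neglects this information can have a small bias, which matters when $T$ is large relative to $n$. Moreover, no cross-section is large enough to reveal the factor at every date of a very long panel, since an extreme factor value sends all firms to an extreme rating.

This paper examines a block composite likelihood of order $m$, denoted BCL($m$), whose integrals have dimension at most $m+1$. We obtain four results.

First, the exact model is locally asymptotically normal as $T\to\infty$, uniformly in $n$ (Proposition 1). This provides the efficiency bound for every shape of the panel.

Second, BCL($m$) attains this bound for all parameters, whenever $n$ exceeds a constant and $m$ satisfies an explicit condition (Proposition 2, our main result). The condition can be met for all relative sizes of $n$ and $T$. If the asset correlations are below $1/2$, double integrals already suffice when $T=o(n^2)$.

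Third, the condition $T=o(n^{2m})$ obtained for fixed $m$ and moderate factor sensitivities is sharp (Proposition 3). Hence no fixed order is valid for all panels.

Fourth, when $T$ is fixed, the same estimator remains consistent and efficient for all parameters but three, and these three cannot be estimated consistently (Proposition 4).

Section 2 presents the model and the related literature. Section 3 defines the estimator and discusses identification. Section 4 states the asymptotic results and Section 5 concludes. All proofs are in Appendices A--F.

\section{The Stochastic Factor Ordered-Probit Model}

\subsection{The State-Space Representation}

We observe ratings $y_{i,t}\in\{1,\dots,K\}$ for $i=1,\dots,n$ and $t=0,\dots,T$, and write $y_t=(y_{1,t},\dots,y_{n,t})$. The model is that of DGJB, Section 2. Given thresholds $-\infty=c_1<c_2<\dots<c_{K+1}=+\infty$, we have $y_{i,t}=k$ when $c_k\le y^*_{i,t}<c_{k+1}$, where
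\begin{equation}
y^*_{i,t}=\delta_j+\beta_jf_t+\sigma_ju_{i,t}\ \text{ if }y_{i,t-1}=j,\qquad f_t=\rho f_{t-1}+\sqrt{1-\rho^2}\,\eta_t .
\end{equation}

\noindent{\bf Assumption A.1:} The shocks $u_{i,t},\eta_t$, $t\in\mathbb Z$, are independent $N(0,1)$ variables and $(f_t)$ is stationary. The initial ratings $y_0$ are nonrandom and arbitrary.

\medskip
Random initial ratings are discussed after Proposition 2. We fix the location and scale of the score and the sign of the factor by $c_2=0$, $\sigma_1=1$, $\beta_1>0$. Put
\[
\mu=\delta_1,\quad\tau=\beta_1,\quad x_t=\mu+\tau f_t,\quad\lambda_j=\beta_j/\beta_1,\quad\alpha_j=\delta_j-\lambda_j\delta_1 .
\]
The score is then $\alpha_j+\lambda_jx_t+\sigma_ju_{i,t}$, with $(\alpha_1,\lambda_1,\sigma_1)=(0,1,1)$. Following Gagliardini, Gouri\'eroux (2014), we split $\theta=(a,b)$ into $4K-5$ micro-parameters and three macro-parameters:
\[
a=\big(c_3,\dots,c_K,(\alpha_j,\lambda_j,\sigma_j)_{j=2,\dots,K}\big),\qquad b=(\mu,\tau,\rho).
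\]
Given $x_t=x$, the migration matrix $P(x;a)$ has elements
\begin{equation}\label{pjk}
p_{jk}(x;a)=\Phi\Big(\frac{c_{k+1}-\alpha_j-\lambda_jx}{\sigma_j}\Big)-\Phi\Big(\frac{c_k-\alpha_j-\lambda_jx}{\sigma_j}\Big),
\end{equation}
where $\Phi$ is the standard normal distribution function. Its density is denoted by $\phi$.

\medskip
\noindent{\bf Assumption A.2:} $K\ge3$. The parameter set $\Theta=\Theta_a\times\Theta_b$ is a compact subset of
\[
\{0<c_3<\dots<c_K,\ \sigma_j>0,\ \lambda_j\ne0,\ \tau>0,\ |\rho|<1\},
\]
and the true value $\theta_0$ is an interior point of $\Theta$.

\medskip
The restriction $\lambda_j\neq0$ says that every class is exposed to the factor. DGJB do not need it for CL(1), which does not estimate the sensitivities.

\subsection{The Complete Likelihood Function}

Let $n_{jk,t}$ count the moves from $j$ to $k$ between $t-1$ and $t$. We use $\psi$ for the joint and conditional densities of the stationary process $(x_t)$, whose innovation variance is $\omega^2=\tau^2(1-\rho^2)$. Define
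\begin{equation}
\ell_t(x;a)=\prod_{j,k}p_{jk}(x;a)^{n_{jk,t}},\qquad
L_{s,t}(\theta)=\int\prod_{r=s}^t\ell_r(x_r;a)\,\psi(x_s,\dots,x_t;b)\,dx_s\cdots dx_t,
\end{equation}
with $L_{s,s-1}=1$. The exact likelihood is $L=L_{1,T}=\prod_tq_t$, where $q_t=L_{1,t}/L_{1,t-1}$ is the probability of $y_t$ given the past ratings.

\subsection{Related Results in the Literature}

The closest result is that of Gagliardini, Gouri\'eroux (2014). The two rates $\sqrt{nT}$ and $\sqrt T$, and the form of the matrix $I_\infty$ below, are theirs. They treat a more general class of models, under the growth restriction recalled above.

Two rates also arise in generalized linear mixed models, where a cluster plays the role of a date [Jiang, Wand, Bhaskaran (2022)]. Gao, Mo, Lyu (2026) allow the number and size of the clusters to diverge at arbitrary relative rates. Their clusters are independent, so that there is neither serial dependence nor feedback.

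Likelihoods that condition on $m$ past observations go back to Azzalini (1983) and Vecchia (1988). Ogden (2017) gives general conditions on the score error under which an approximate likelihood keeps its first-order properties. The contraction of filters with log-concave likelihoods, a version of which is Lemma 2 i) in Appendix A, is due to Whiteley (2021). We control the global maximizer by the method of Ibragimov, Has'minskii (1981). The new elements here are the uniformity in $n$ and the exact order of the bias caused by feedback.

\section{Block Composite Likelihood for the Migration Model}

\subsection{The Composite Likelihood Function}

For an integer $m\ge1$, let
\begin{equation}
\CL_m(\theta)=\sum_{t=1}^T\log q_t^{(m)}(\theta),\qquad q_t^{(m)}=\frac{L_{s,t}}{L_{s,t-1}},\quad s=\max(1,t-m).
\end{equation}
The BCL($m$) estimator $\hat\theta=(\hat a,\hat b)$ is any measurable maximizer of $\CL_m$ on $\Theta$. The value $m=\infty$ gives exact maximum likelihood.

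CL(1) integrates the factor out separately for each firm. By contrast, $\CL_m$ keeps each cross-section whole and only truncates the memory. Each $q_t^{(m)}$ is a probability distribution in $y_t$. It is not in general the true conditional distribution given the last ratings, since $L_{s,t}$ treats $x_s$ as independent of $y_{s-1}$. The composite score is therefore not exactly centered.

\subsection{Identification}

Two migration matrices determine the micro-parameters. The argument uses the Probit transform of cumulated probabilities, as in Gagliardini, Gouri\'eroux (2005).

\begin{lemma}
There is a smooth map $\Psi$, defined on an open set of pairs of stochastic matrices, such that $\Psi(P(x;a),P(x';a))=(a,x,x')$ whenever $x\ne x'$.
\end{lemma}
\textbf{Proof}. See Appendix A.1.

\section{Asymptotic Properties of the Block Composite Likelihood Estimator}

\subsection{The Asymptotics}

We distinguish two cases:
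\begin{align*}
&(i)\ \ T\to\infty,\ \text{with $n$ an arbitrary sequence, bounded or not;}\\
&(ii)\ \ n\to\infty,\ \text{with $T$ fixed.}
\end{align*}
Up to subsequences, they cover all panels with $nT\to\infty$. In case (i) we use the notation
\[
h=\begin{pmatrix}\sqrt{nT}(a-a_0)\\ \sqrt T(b-b_0)\end{pmatrix},\quad
\nabla=\begin{pmatrix}n^{-1/2}\partial_a\\ \partial_b\end{pmatrix},\quad
Z(h)=\frac{L(\theta)}{L(\theta_0)},\quad
\Delta=\frac{\nabla\log L(\theta_0)}{\sqrt T}.
\]

\subsection{The Efficiency Bound}

For a rating structure $w$, that is, a probability row vector, the information of one firm about $(a,x)$ is
\[
J(w,x)=\sum_{j,k}w_j\frac{\partial p_{jk}\,\partial p_{jk}^\top}{p_{jk}}
=\begin{pmatrix}J_{aa}&J_{ax}\\J_{xa}&J_{xx}\end{pmatrix},
\]
where $\partial$ is the gradient in $(a,x)$. Let $J^*=J_{aa}-J_{ax}J_{xa}/J_{xx}$. Let $(w_t)$ be the stationary solution of $w_t=w_{t-1}P(x_t;a_0)$, constructed in Appendix A.3. At $\theta_0$, define $I_\infty=\diag(I_a,I_b)$ by
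\begin{equation}\label{info}
I_a=E\,J^*(w_{t-1},x_t),\qquad
I_b^{-1}=\begin{pmatrix}
\tau^2\frac{1+\rho}{1-\rho}&0&0\\[2pt]
0&\frac{\tau^2(1+\rho^2)}{2(1-\rho^2)}&\tau\rho\\[2pt]
0&\tau\rho&1-\rho^2\end{pmatrix}.
\end{equation}
The matrix $I_b$ is the information per period of an observed Gaussian AR(1) process.

\begin{proposition}
Under Assumptions A.1--A.2, $I_\infty$ is positive definite, and there are matrices $I_n$ with $\lim_{n\to\infty}I_n=I_\infty$ and the following property. When $T\to\infty$, for arbitrary sequences $n$ and $y_0$ and any bounded sequence $h$,
\begin{equation}\label{lan}
\log Z(h)=h^\top\Delta-\tfrac12h^\top I_nh+o_p(1).
\end{equation}
Moreover, $\Delta\xrightarrow{d}N(0,I_n)$ if $n$ is fixed, and $\Delta\xrightarrow{d}N(0,I_\infty)$ if $n\to\infty$.
\end{proposition}
\textbf{Proof}. See Appendix B.

\medskip
For nonsingular $I_n$, an estimator with $\hat h=I_n^{-1}\Delta+o_p(1)$ is therefore regular and efficient in the sense of the convolution theorem [see Ibragimov, Has'minskii (1981), Chapter II].

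\subsection{Consistency, Asymptotic Normality and Efficiency}

Let $\Lambda_m=\min\{m,(1+|\rho|)/(1-|\rho|)\}$. The order $m$ can depend on $n$ and $T$.

\medskip
\noindent{\bf Assumption A.3:} There is a constant $\kappa\in(0,1]$ such that, at the true value,
\begin{equation}\label{order}
\kappa\,\Lambda_m<\min_j\frac{\sigma_j^2}{\beta_j^2}\qquad\text{and}\qquad\frac{T}{n^{2\kappa m}}\to0 .
\end{equation}
If $\kappa=1$, the order $m$ is bounded.

\medskip
This assumption restricts the choice of $m$ and not the panel. Indeed, any small enough $\kappa<1$ satisfies the first inequality for all $m$ and on all of $\Theta$. The second condition then holds with $m=\lceil\log T/(\kappa\log n)\rceil$.

\begin{proposition}
Under Assumptions A.1--A.3, there is a constant $n_0=n_0(\Theta,\theta_0,\kappa)$ such that, when $T\to\infty$, for arbitrary sequences $n\ge n_0$ and $y_0$,
\begin{equation}\label{main}
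\hat h=\begin{pmatrix}\sqrt{nT}(\hat a-a_0)\\ \sqrt T(\hat b-b_0)\end{pmatrix}=I_n^{-1}\Delta+o_p(1),
\qquad I_n^{1/2}\hat h\xrightarrow{d}N(0,Id).
\end{equation}
In particular, if $n,T\to\infty$ at any relative speed,
\[
\hat h\xrightarrow{d}N\big[0,\diag(I_a^{-1},I_b^{-1})\big].
\]
Moreover, $2[\CL_m(\hat\theta)-\CL_m(\theta_0)]\xrightarrow{d}\chi^2(4K-2)$. The same statements hold for exact maximum likelihood under Assumptions A.1--A.2.
\end{proposition}
\textbf{Proof}. See Appendices C and D.

\medskip
This result calls for several comments.

\noindent(a) If the asset correlations $\beta_j^2/(\beta_j^2+\sigma_j^2)$ are below $1/2$, we can take $m=\kappa=1$. Integrals of dimension two then give full efficiency when $T=o(n^2)$. If the correlations are below $2/3$, the order $m=1$ still covers the whole range $T/n\to0$ of DGJB.

\noindent(b) The parameters estimated by CL(1) are smooth functions of $(a,\mu,\tau)$. When $n\to\infty$, their BCL($m$) estimator has a limiting covariance matrix of rank at most two at the scale $\sqrt T$. Functions of $a$ alone, such as the ratios $c_k/c_3$, are estimated at rate $\sqrt{nT}$.

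\noindent(c) No domination, convexity or nonsingularity assumption is made. Inference requires neither a sandwich formula nor a long-run variance estimator.

\noindent(d) The proposition remains valid for random $y_0$, provided that $(y_0,f_0)$ is independent of the shocks after date $0$ (Appendix D.5). This includes the stationary rating process considered by DGJB.

\subsection{Sharpness of the Condition on the Order}

It is natural to ask whether some fixed order could serve for all $n,T\to\infty$. The answer is negative, and the exponent $2m$ is exact.

\begin{proposition}
Fix $m\ge1$, $K\ge3$, the thresholds and $\rho\ne0$. Let Assumptions A.1--A.2 hold with true values $\delta_j=0$, $\sigma_j=1$, $\beta_j=j\tau$, where $\tau>0$ is small enough. Let $n,T\to\infty$. Then \eqref{main} holds if and only if $T/n^{2m}\to0$. More precisely:

i) if $T/n^{2m}$ has a finite positive limit, $\sqrt T(\hat\mu-\mu_0)$ is asymptotically normal with a nonzero mean;

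ii) if $T/n^{2m}\to\infty$, then $|\hat h|\to\infty$ in probability.
\end{proposition}
\textbf{Proof}. See Appendix E.

\subsection{Short Panel Asymptotics}

DGJB show that CL(1) has a random limit when $T$ is fixed. For BCL($m$), the inconsistency is confined to $b$, because $\hat a$ is equivalent to the estimator with fixed time effects.

\begin{proposition}
Let Assumptions A.1--A.2 hold, with $T\ge2$ fixed, $n\to\infty$ and $1\le m\le\infty$. Suppose that the initial rating structure tends to a positive vector $\bar w_0$. Put $\bar w_t=\bar w_{t-1}P(x_t;a_0)$ and $I^{(T)}=\sum_{t=1}^TJ^*(\bar w_{t-1},x_t)$. Then, conditionally on almost every factor path,
\[
\sqrt n(\hat a-a_0)\xrightarrow{d}N\big[0,(I^{(T)})^{-1}\big].
\]
The exact model with $b$ known is locally asymptotically mixed normal with information $I^{(T)}$, and $\hat a$ is efficient in it. No component of $b$ has an estimator that is consistent throughout $\Theta$.
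\end{proposition}
\textbf{Proof}. See Appendix F.

\section{Conclusion}

A composite likelihood that keeps the cross-sections whole and truncates the memory at lag $m$ is as efficient as the exact likelihood. This holds for all relative sizes of $n$ and $T$, with a bounded order whenever $T$ is at most polynomial in $n$. For a fixed order and moderate factor sensitivities, the exact range of validity is $T=o(n^{2m})$.

Two questions are left open. The constant $n_0$ is not explicit, and we do not prove Proposition 2 below it. Some lower bound is needed, since for $n=1$ and $\rho=0$ the data depend on $(\beta_j,\sigma_j)$ only through $\beta_j^2+\sigma_j^2$. Also, when a strong or persistent factor forces $\kappa<1$, we do not claim that the exponent in \eqref{order} is optimal.

\section*{Appendix A: Preliminary Results}

In the appendices, $C$ and $c$ (without index) are positive constants that can change from line to line. They can depend on $\Theta,\theta_0,\kappa$ and on the orders of the moments and derivatives involved. Unless stated otherwise, they do not depend on $n,T,t,m,y_0$, or on $\theta$ in a compact neighborhood of $\Theta$. We write $\Y_t=\sigma(y_0,\dots,y_t)$, $E_0=E_{\theta_0}$, and
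\[
d(\theta,\theta')^2=n|a-a'|^2+|b-b'|^2,\qquad d=d(\theta,\theta_0)=|h|/\sqrt T .
\]

\subsection*{A.1. Proof of Lemma 1}

For $k\ge2$, let $v_{jk}=\Phi^{-1}(\sum_{l<k}p_{jl})=(c_k-\alpha_j-\lambda_jx)/\sigma_j$. Then
\[
x=-v_{12},\qquad c_k=v_{1k}-v_{12},\qquad\sigma_j=\frac{c_3}{v_{j3}-v_{j2}},\qquad\alpha_j+\lambda_jx=-\sigma_jv_{j2}.
\]
The last equation, written at $x$ and at $x'$, gives $\alpha_j$ and $\lambda_j$. These formulas define $\Psi$.

\subsection*{A.2. Elementary Bounds}

By \eqref{pjk}, $p_{jk}$ is the standard normal probability of an interval. If $v$ is a finite endpoint, integration over an adjacent subinterval of length $c/(1+|v|)$ gives $p_{jk}\ge c\phi(v)/(1+|v|)$. Each derivative of $p_{jk}$ is a sum of such terms $\phi(v)$ multiplied by polynomials in $x$. Hence, for derivatives of any order $l$ in $(a,x)$,
\begin{equation}
p_{jk}\ge ce^{-Cx^2},\qquad|\partial^l\log p_{jk}|\le C(1+|x|)^C.\tag{a.1}
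\end{equation}
Next, $-\partial_x^2\log p_{jk}=(\lambda_j/\sigma_j)^2(1-V)$, where $V<1$ is the variance of the standard normal law restricted to the interval. Thus $p_{jk}$ is log-concave in $x$. For $1<k<K$ the interval has bounded length, and $V\to0$ as $|x|\to\infty$. For $k=1,K$, the function $p_{jk}$ is monotone, and bounded below on the half-line where it tends to one. Since $\lambda_j\ne0$, we get
\begin{equation}
-\partial_x^2\log p_{jk}\ge c\ \ (1<k<K),\qquad\sign(x)\,\partial_x\log p_{jk}\le Ce^{-cx^2}\ \ (k=1,K).\tag{a.2}
\end{equation}
The factor process is reversible and has a bounded transition density, so that
\begin{equation}
\psi(x_t|x_{t-1})/\psi(x_t)=\psi(x_{t-1}|x_t)/\psi(x_{t-1})\le Ce^{f_{t-1}^2/2}.\tag{a.3}
\end{equation}
The correlation matrix of $f$ at any $N$ distinct dates has norm at most $\Lambda_N$. Summing over these dates,
\begin{equation}
E\exp\Big(\frac v2\sum f_t^2\Big)\le(1-v\Lambda_N)^{-N/2}\quad\text{if }0\le v\Lambda_N<1.\tag{a.4}
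\end{equation}

\subsection*{A.3. The Rating Structure}

The matrix $P(x_t;a_0)$ contracts the total variation distance by a factor at most $1-\min_{j,k}p_{jk}(x_t;a_0)$. By ergodicity, the products of these factors tend to zero. Hence $w_t=\lim_kwP(x_{t-k};a_0)\cdots P(x_t;a_0)$ exists and does not depend on $w$. This process is positive, stationary and ergodic.

Let $w_t^n$ be the empirical rating structure and $\hat P_t$ the matrix of transition frequencies. Put $\hat x_t=-\Phi^{-1}(\hat p_{11,t})$. Undefined statistics are given an arbitrary fixed value. Let $n\to\infty$. Chebyshev's inequality gives $w_t^n=w^n_{t-1}P(x_t;a)+O_p(n^{-1/2})$. Therefore, under $\theta$ and uniformly in $\theta$, $y_0$ and $t\ge2$,
\begin{equation}
1/w^n_{j,t-1}=O_p(1),\qquad\hat P_t-P(x_t;a)=O_p(n^{-1/2}),\qquad\hat x_t-x_t=O_p(n^{-1/2}).\tag{a.5}
\end{equation}
Suppose that the models for all $\theta$ are built from the same shocks. Iterating the expansion of $w_t^n$ over $k$ periods, and then letting $k$ grow, shows that $w_t^n-w_t\to0$ in probability when $n,t\to\infty$ and $\theta\to\theta_0$.

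\subsection*{A.4. The Distribution of the Factor Given the Ratings}

In this subsection, expectations refer to a density proportional to $\psi(x_1,\dots,x_N)\prod_r\ell_r(x_r)$. Here the $\ell_r$ are any smooth, positive, bounded functions with $-(\log\ell_r)''\ge V_r\ge0$. This is the law of a Markov chain. It includes the law of the factor given the ratings, possibly with some $\ell_r$ replaced by one. Let $\varrho_r=|\rho|/(1+\omega^2V_r)$.

\begin{lemma}
i) Let $A$ be locally Lipschitz with a derivative of polynomial growth, and let $\tilde A(x)=E[A(x_r)|x_{r-1}=x]$. Then
\[
\tilde A'(x)=\frac{\rho}{\omega^2}Cov\big(A(x_r),x_r\,|\,x_{r-1}=x\big),\qquad\tilde A'(x)^2\le\varrho_r^2\,E[A'(x_r)^2|x_{r-1}=x].
\]
ii) If $U$ is a function of $x_1,\dots,x_r$ and $\tilde U=E[U|x_{r+k}]-EU$, then
\[
\|\tilde U\|_2\le|\rho|^k\|U\|_2,\qquad\|\tilde U\|_4\le\sqrt2\,|\rho|^{k/2}\|U\|_4 .
\]
Both statements also hold with time reversed.
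\end{lemma}
\textbf{Proof}. The conditional density of $x_r$ is proportional to $\psi(x_r|x)\ell_r(x_r)$ times the Gaussian conditional expectation of $\prod_{v>r}\ell_v$ given $x_r$. The last factor is log-concave, since marginals of log-concave functions are log-concave [Pr\'ekopa (1973)]. Differentiation in $x$ gives the covariance formula. A density $e^{-V}$ with $V''\ge v>0$ satisfies $Var(A)\le v^{-1}E(A'^2)$ [Brascamp, Lieb (1976)]. We apply this to $A$ and to the identity, with $v=\omega^{-2}+V_r$, and use the Cauchy--Schwarz inequality. This proves i). Its reversed form follows from the reversibility of $\psi$.

For ii) we use a standard spectral argument. Let $Q$ map $A(x_r)$ to $E[A(x_r)|x_{r+1}]$. By i), the positive self-adjoint operator $Q^*Q$ multiplies Lipschitz constants by at most $\rho^2$. For centered Lipschitz $A$ we get $\|(Q^*Q)^kA\|_2=O(\rho^{2k})$, so the spectral measure of $A$ is carried by $[0,\rho^2]$. By density, $Q$ has norm at most $|\rho|$ on centered functions. The Markov property gives the $L^2$ bound. The map $U\mapsto\tilde U$ has norm at most $2$ on $L^\infty$, and Riesz--Thorin interpolation gives the $L^4$ bound. \hfill$\square$

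\begin{lemma}
Suppose that $\sign(x)(\log\ell_v)'(x)\le1$ for $|x|\ge X_v$, where $X_v\ge1$. Let $\bar\rho\in(0,1)$ be an upper bound of $2|\rho|/(1+\rho^2)$. Then $\|x_r\|_2\le C\sum_v\bar\rho^{\,|v-r|}X_v$. If one coordinate is conditioned to equal $x$, the bound holds with $|x|$ added.
\end{lemma}
\textbf{Proof}. Under $\psi$, the law of $x_r$ given the other coordinates is normal, with a variance bounded by $C$ and a mean $\bar x_r$ such that $\|\bar x_r\|_2\le C+\bar\rho\max_\pm\|x_{r\pm1}\|_2$. Let $\varphi=\sign(x_r)(|x_r|-X_r)_+$. Integration by parts in $x_r$ gives $E[\varphi\,(x_r-\bar x_r)]\le C(1+E|\varphi|)$. Since $\varphi x_r\ge\varphi^2$, we get $\|\varphi\|_2\le C+\|\bar x_r\|_2$. Thus
\[
\|x_r\|_2\le CX_r+\bar\rho\max_\pm\|x_{r\pm1}\|_2 .
\]
We iterate this inequality, stopping if the conditioned coordinate is reached. \hfill$\square$

\section*{Appendix B: Proof of Proposition 1}

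In B.1--B.3, derivatives and expectations are taken at the same value $\theta$.

\subsection*{B.1. Moment Bounds}

Let $g_t=\log\psi(x_t|x_{t-1})+\log\ell_t(x_t)$, with $\psi(x_1)$ in the first term when $t=1$. Write $z_t=\nabla g_t=(S_t,e_t)$, where $e_t$ is the AR(1) score. Given $x_t$ and the past, $S_t$ is a normalized sum of $n$ independent centered variables. By (a.1), $z_t$ is therefore a martingale difference with bounded moments of all orders. For $l\ge2$, the normalization of $\nabla$ gives
\begin{equation}
\sup_\theta|\nabla^lg_t|\le C(1+|x_{t-1}|+|x_t|)^C.\tag{b.1}
\end{equation}
Let $\pi_t$ be the density of $x_t$ given $\Y_t$. Put $\xi_t=\nabla\log q_t$ and $F_t=(\nabla\log\pi_t)(x_t)$, with $F_0=0$. Differentiation under the integral sign gives
\begin{equation}
F_t=\sum_{r\le t}\big(E[z_r|x_t,\Y_t]-E[z_r|\Y_t]\big),\qquad\xi_t=E[z_t+F_{t-1}|\Y_t].\tag{b.2}
\end{equation}
Lemma 2 ii), applied conditionally on $\Y_t$, shows that $\|F_t\|_4\le C$. Hence $\|\xi_t\|_4\le C$.

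Now fix a unit direction in the rescaled parameter. Denote derivatives in this direction by dots, and use $F_t,z_t,\xi_t$ for the corresponding components. Let $H_t=(\ddot\pi_t/\pi_t)(x_t)$ and $H_0=0$. Differentiating $q_t\pi_t(x_t)=\int\pi_{t-1}e^{g_t}dx_{t-1}$ twice, we obtain
\[
\ddot q_t/q_t+2\xi_tF_t+H_t=U_t,\qquad U_t=E[H_{t-1}+2F_{t-1}z_t+z_t^2+\ddot g_t\,|\,x_t,\Y_t].
\]
Both $F_t$ and $H_t$ are centered given $\Y_t$. Thus $\ddot q_t/q_t=E[U_t|\Y_t]$ and $\|H_t\|_2\le\|U_t\|_2+C$. Moreover, $E[H_{t-1}|x_t,\Y_t]=E[H_{t-1}|x_t,\Y_{t-1}]$. Lemma 2 ii) then gives $\|U_t\|_2\le|\rho|\,\|H_{t-1}\|_2+C$. By induction, $\|H_t\|_2$ and $\|U_t\|_2$ are bounded. The matrices $\nabla^2q_t/q_t$ are thus martingale differences with bounded variance, and
\begin{equation}
E\Big|\frac1T\nabla^2\log L+\frac1T\sum_t\xi_t\xi_t^\top\Big|\le\frac C{\sqrt T}.\tag{b.3}
\end{equation}
We show next that, when $T\to\infty$ and $\theta\to\theta_0$,
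\begin{equation}
E\Big|\frac1T\sum_t\xi_t\xi_t^\top-I\Big|\to0,\tag{b.4}
\end{equation}
where $I=I_\infty$ if $n\to\infty$, and $I$ is some matrix $I_n$ if $n$ is fixed.

\subsection*{B.2. The Case $n\to\infty$}

The approximations of $\xi_t$ below are uniform in $t\ge3$ and $y_0$. We use the following fact, which is proved by truncation: if $U$ is uniformly integrable and within $o_p(1)$ of a $\Y_t$-measurable variable, then $E[U|\Y_t]=U+o_p(1)$. The three terms of $\xi_t$ in (b.2) are treated in turn.

\noindent(a) The score $e_t$ is a continuous function of $(x_{t-1},x_t)$. By (a.5), $E[e_t|\Y_t]=e_t+o_p(1)$.

\noindent(b) Let $\varphi$ be a function of $x_t$ and $\Y_{t-1}$ with $|\varphi|\le1$. Put $\bar\varphi(x)=\int\varphi(z)\psi(z|x)dz$, which is bounded and $C$-Lipschitz. Since $F_{t-1}$ is centered given $\Y_{t-1}$,
\[
|E[F_{t-1}\varphi]|=\big|E[F_{t-1}\{\bar\varphi(x_{t-1})-\bar\varphi(\hat x_{t-1})\}]\big|\le C\big\|\min(1,|x_{t-1}-\hat x_{t-1}|)\big\|_2\to0 .
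\]
Taking the supremum over $\varphi$ shows that $E[F_{t-1}|x_t,\Y_{t-1}]\to0$ in $L^1$. Hence $E[F_{t-1}|\Y_t]\to0$ in $L^1$.

\noindent(c) Let $R_t=n^{-1/2}\partial_x\log\ell_t(x_t)$. Let $B_t$ and $\hat B_t$ be the values of $J_{ax}/J_{xx}$ at $(w^n_{t-1},x_t)$ and $(w^n_{t-1},\hat x_t)$. Then $\hat B_t=B_t+o_p(1)=O_p(1)$. Replacing $x_t$ by $\hat x_t$ changes $(S_t,R_t)$ by $-(J_{ax},J_{xx})\sqrt n(\hat x_t-x_t)+o_p(1)$. Therefore $S_t-\hat B_tR_t$ is within $o_p(1)$ of a $\Y_t$-measurable variable. It is uniformly integrable on each event $\{|\hat B_t|\le M\}\in\Y_t$, so that
\[
E[S_t|\Y_t]=S_t-B_tR_t+\hat B_tE[R_t|\Y_t]+o_p(1).
\]
Integration by parts in $x_t$ gives $E[R_t|\Y_t]=E[\eta_t|\Y_t]/(\omega\sqrt n)=o_p(1)$.

With $S_t^*=S_t-B_tR_t$, we have shown that
\begin{equation}
\xi_t=\xi_t^*+o_p(1),\qquad\xi_t^*=(S_t^*,e_t).\tag{b.5}
\end{equation}
Let $\chi_t=\chi(w^n_{t-1},x_t)$, where $\chi$ is continuous, takes values in $[0,1]$ and has compact support in $\{w_1>0\}\times\mathbb R$. Then $\chi_t\xi_t^*\xi_t^{*\top}$ is bounded in $L^2$, and differs from $\chi_t\xi_t\xi_t^\top$ by $o(1)$ in $L^1$. Its expectation given $x_t$ and all earlier factors and ratings is $\chi_t\diag(J^*(w^n_{t-1},x_t),e_te_t^\top)$. The time average of the remaining martingale differences tends to zero. By Appendix A.3 and the ergodic theorem,
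\[
\frac1T\sum_t\chi_t\xi_t\xi_t^\top\to E_0\big[\chi(w_{t-1},x_t)\diag(J^*(w_{t-1},x_t),e_te_t^\top)\big]\quad\text{in }L^1 .
\]
Let $\chi$ increase to one, using $\|\xi_t\|_4\le C$ on the left and $0\le J^*\le J_{aa}$ on the right. This proves (b.4). A direct computation of $I_b=E_0e_te_t^\top$ gives \eqref{info}.

Suppose that $v^\top I_av=0$. Since $w_{t-1}$ is positive, for almost every $x$ there is a scalar $k(x)$ such that the derivative of $P(x;a_0)$ in the direction $(v,k(x))$ vanishes. Differentiating the identity of Lemma 1 at two such points gives $v=0$. Hence $I_\infty$ is positive definite.

\subsection*{B.3. The Case of Fixed $n$}

We have $\xi_t=\sum_{r\le t}(E[z_r|\Y_t]-E[z_r|\Y_{t-1}])$. For $t>2k$, define
\[
\xi_t^{[k]}=\sum_{t-k<r\le t}\big(E[z_r|x_{t-2k},\Y_t]-E[z_r|x_{t-2k},\Y_{t-1}]\big).
\]
By Lemma 2 ii), an omitted term has $L^2$ norm at most $C|\rho|^{t-1-r}$. By its reversed form, the extra conditioning changes a retained term by at most $C|\rho|^{r-1-t+2k}$. Hence $\|\xi_t-\xi_t^{[k]}\|_2\le C|\rho|^{k-1}$. By the Markov property, $\xi_t^{[k]}$ is a fixed continuous function of $(\theta,x_{t-2k},y_{t-2k},\dots,y_t)$.

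Build all models from the same shocks. Under $\theta_0$, the event that $\alpha_j+\lambda_jx_t+\sigma_ju_{i,t}<0$ for all $i,j$ has positive probability, and it sends every firm to rating 1. Starting from its last occurrence defines a stationary ergodic rating process. Almost surely, no score under $\theta_0$ equals a threshold. Hence, on a window of fixed length ending at $t$, this process coincides with the ratings under $\theta$ with probability tending to one as $t\to\infty$ and $\theta\to\theta_0$. By the ergodic theorem and uniform integrability, the average of $\xi_t^{[k]}\xi_t^{[k]\top}$ converges in $L^1$ to a constant independent of $y_0$. Letting $k\to\infty$ gives (b.4) and defines $I_n$.

Choose $T_n\to\infty$ such that the expectation in (b.4), at $\theta_0$ and with $I=I_n$, is below $1/n$. Applying B.2 along $(n,T_n)$ shows that $I_n\to I_\infty$.

\subsection*{B.4. The Expansion}

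By taking subsequences, we can assume that $n$ is fixed or tends to infinity. The $\xi_t$ are martingale differences with bounded fourth moments that satisfy (b.4). The martingale central limit theorem [Hall, Heyde (1980), Chapter 3] gives $\Delta\xrightarrow{d}N(0,I)$.

For $v\in[0,1]$, let $R(v)=\partial_v^2\log Z(vh)+h^\top Ih$. By (b.3)--(b.4), we have $\sup_vE_0[Z(vh)|R(v)|]\to0$. Hence
\[
\inf_vZ(vh)\int_0^1|R(v)|\,dv=o_p(1).
\]
Let $Z^c$ be the likelihood ratio when the factor is observed too. A second-order expansion and (b.1) give $E_0\sup_v|\log Z^c(vh)|\le C$. By Jensen's inequality, $\log Z(vh)\ge E_0[\log Z^c(vh)|\Y_T]$. Thus $1/\inf_vZ(vh)=O_p(1)$ and $\int_0^1|R|=o_p(1)$. Taylor's formula with integral remainder gives \eqref{lan}. \hfill$\square$

\section*{Appendix C: A Global Bound on the Likelihood}

Put $G(h)=T\log(1+|h|^2/T)=T\log(1+d^2)$.

\begin{lemma}
There is $n_0$ such that, for $n\ge n_0$ and $T\to\infty$, the expansion \eqref{lan} is uniform on bounded sets, and
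\begin{equation}
\sup_{\theta\in\Theta}\,[\log Z(h)+cG(h)]=O_p(1).\tag{c.1}
\end{equation}
\end{lemma}
The proof builds tests on short blocks of dates and combines them by a majority vote.

\subsection*{C.1. Tests on One Block}

We test $\theta_0$ against a given $\theta$ in a compact neighborhood of $\Theta$. The error of a test is the larger of its two error probabilities. All bounds are uniform in $y_0$. Fix $\varepsilon>0$.

\noindent(a) \emph{Close alternatives.} Choose $M$ such that $\Phi(-\frac12\sqrt{h^\top I_\infty h})<\varepsilon$ when $|h|^2=M$. Consider the likelihood ratio test with threshold one on $\lceil M/d^2\rceil$ periods. Along any sequence with $d\to0$ and $n\to\infty$, its error is eventually below $\varepsilon$, by Proposition 1 and Le Cam's third lemma. Hence there are $d_1>0$ and $n_0$ such that the error is at most $\varepsilon$ for $0<d\le d_1$ and $n\ge n_0$.

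\noindent(b) \emph{Intermediate alternatives.} Consider $N$ periods. Let $\tilde b$ consist of the sample mean, standard deviation and first autocorrelation of $\hat x_2,\dots,\hat x_N$. Let $\hat a_t$ be the first component of $\Psi(\hat P_t,\hat P_{t+1})$. Let $\tilde a$ be the average of the $\hat a_t$ over the even dates $4\le t<N$ at which $\hat x_{t-1},\hat x_t,\hat x_{t+1}\in[-2,2]$ and $|\hat x_t-\hat x_{t+1}|\ge1$.

Fix $N$ and let $n\to\infty$, with $\theta$ convergent. Given the factor, we apply the multinomial central limit theorem date by date, along subsequences on which $w_0^n$ converges. The selected variables $\sqrt n(\hat a_t-a)$ tend to independent centered normal vectors. Their variances are bounded by a constant independent of $N$. As $N$ grows, the number of selected dates tends to infinity and the sample moments of $(x_t)$ converge, both in probability and uniformly in $\theta$. We can thus choose $N$, and then $n_0$, such that
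\[
\PP_\theta[d(\tilde\theta,\theta)\ge d_1/2]\le\varepsilon\quad\text{for all }\theta\text{ and }n\ge n_0 .
\]
For $d\ge d_1$, selecting the hypothesis closer to $\tilde\theta=(\tilde a,\tilde b)$ has error at most $\varepsilon$.

\noindent(c) \emph{Distant alternatives.} We claim that $\PP_\theta[\sqrt n|\hat a_2-a|>v]\le Cv^{-c}$ for $1\le v\le C\sqrt n$. Let $\iota>0$ be small. Outside an event of probability $Cv^{-c\iota}$, we have $x_t^2\le\iota\log v$ for $t=1,2,3$, and $|x_2-x_3|\ge v^{-\iota}$. For such a path, the elements of $P(x_t;a)$ exceed $cv^{-C\iota}$. By its explicit form, $\Psi$ is then $Cv^{C\iota}$-Lipschitz within a distance $cv^{-C\iota}$ of the true pair of matrices. Outside a further event of probability $Cv^{C\iota-1}$, Chebyshev's inequality gives $w^n_{j,t-1}\ge cv^{-C\iota}$ and
\[
|\hat P_t-P(x_t;a)|\le\sqrt{v/n}\le Cv^{-1/2},\qquad t=2,3 .
\]
The claim follows for $\iota$ small. For $d$ large we have $\sqrt n|a-a_0|\ge d/2$. Taking $v=d/5$ gives a test on three periods with error at most $Cd^{-c}$.

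\subsection*{C.2. Majority Vote}

Take a test on $N$ periods with error at most $\varepsilon$. Apply it to $N'=\lfloor T/N\rfloor$ consecutive blocks, each with its own initial ratings, and follow the majority.

Let $\PP$ be the law under either hypothesis. Let $\PP^\circ$ be the law obtained by redrawing the factor from its stationary distribution at the start of each block. Under $\PP^\circ$, each test errs with probability at most $\varepsilon$ given the previous blocks. The majority thus errs with probability at most $(2\sqrt\varepsilon)^{N'}$. By (a.3)--(a.4), $E_{\PP}(d\PP/d\PP^\circ)^v\le C^{N'}$ for a small constant $v>0$. By H\"older's inequality, the error under $\PP$ is at most $(C\varepsilon^c)^{N'}$, with $C,c$ independent of $N$ and $\varepsilon$.

Fix $\varepsilon$ such that $C\varepsilon^c\le1/2$; this determines $n_0$. For $d$ below a large constant we use (a) or (b), where $N\le C/d^2$. For larger $d$ we use (c). In all cases the error is at most $Ce^{-cG(h)}$ for $T\ge3$. By the Cauchy--Schwarz inequality, $E_0Z^{1/2}$ is at most twice the square root of the error of any test. Hence
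\begin{equation}
E_0Z(h)^{1/2}\le Ce^{-cG(h)}.\tag{c.2}
\end{equation}

\subsection*{C.3. Proof of Lemma 4}

Let $k_0=4K-2$, $p>k_0$ and $V=Z^{1/p}$. Since $\nabla\log L=E_\theta[\sum_tz_t|\Y_T]$, the inequalities of Jensen and Burkholder give
\[
E_0|\partial_hV|^p=p^{-p}E_\theta|T^{-1/2}\nabla\log L(\theta)|^p\le C .
\]
Cover the range of $h$ by lattice unit cubes $Q$ with centers $h_Q$. Morrey's inequality on subcubes of side $v\le1$ gives
\[
\sup_QV\le v^{-k_0}\int_QV+Cv^{1-k_0/p}\Big(\int_Q|\partial_hV|^p\Big)^{1/p}.
\]
For $h,h'\in Q$ we have $G(h)\le2G(h')+2k_0$. Taking expectations, using (c.2) and optimizing over $v$, we get $E_0\sup_QV\le Ce^{-cG(h_Q)}$. Thus, for a smaller $c$,
\[
E_0\sup_h\,V(h)e^{cG(h)}\le C\sum_Qe^{-cG(h_Q)}.
\]
Since $G$ increases with $T$, for $T\ge T_0$ the sum is at most $\sum_Q(1+|h_Q|^2/T_0)^{-cT_0}$, taken over the whole lattice. This is finite for $T_0$ large, which proves (c.1).

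Morrey's inequality also shows that $V$ has a H\"older norm of order $O_p(1)$ on bounded sets. The same is true of $\exp\{(h^\top\Delta-\frac12h^\top I_nh)/p\}$ and of its inverse. Hence \eqref{lan} is uniform on bounded sets. \hfill$\square$

\section*{Appendix D: Proof of Proposition 2}

Unless indicated otherwise, expectations and norms are under $\theta_0$. We take $n_0\ge2$ large enough for Lemma 4, and such that $I_n\ge I_\infty/2$ for $n\ge n_0$. Put $\zeta=n^{-\kappa m}$. Then $\zeta\to0$ and $m\le C\log(1/\zeta)$. Since $q_t^{(m)}=q_t$ for $t\le m+1$, we compare these terms only when $s=t-m\ge2$.

\subsection*{D.1. The Contraction Coefficients}

Let $M_r$ be the number of firms with a rating in $\{2,\dots,K-1\}$ at date $r$, and let $W_r=(n+1)/(M_r+1)$. By (a.2), Lemma 2 applies on all of $\Theta$ with $V_r=cM_r$. Hence
\[
\prod_{r=s}^{t-1}\varrho_r\le\Gamma_t:=\prod_{r=s}^{t-1}\min(1,CW_r/n).
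\]
Also by (a.2), $\sign(x)\,\partial_x\log\ell_r\le Cne^{-cx^2}-M_r$ for $|x|\ge C$. Thus Lemma 3 applies with $X_r=C\sqrt{1+\log W_r}$. For $s-1\le r\le t$, its bound is at most $C\,\Xi_t$, where
\[
\Xi_t=\sum_{v\le t}\bar\rho^{\,(s-1-v)_+}X_v .
\]
Let $\bar\beta^2>\max_j\beta_j^2/\sigma_j^2$ at the true value. Given the factor path and $\Y_{r-1}$, the count $M_r$ dominates a binomial variable with parameters $n$ and $p=c\exp(-\bar\beta^2f_r^2/2)$. Such a variable $M$ satisfies
\[
E\frac1{(M+1)(M+2)}\le\frac1{(n+1)(n+2)p^2}.
\]
By Jensen's inequality,
\begin{equation}
E[W_r^v\,|\,f,\Y_{r-1}]\le C\exp(v\bar\beta^2f_r^2/2),\qquad0\le v\le2.\tag{d.1}
\end{equation}
In particular, $\|X_r\|_p\le C$ and $\|\Xi_t\|_p\le Cm$ for every $p$. Let $0<\kappa'\le1$ and $0<\iota\le1$ satisfy $\kappa'(1+\iota)\bar\beta^2\Lambda_m<1$. Using $\min(1,u)\le u^{\kappa'}$, successive conditioning and (a.4), we get
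\[
\|\Gamma_t\|_{1+\iota}\le(Cn^{-\kappa'})^m .
\]
If $\kappa=1$, we take $\kappa'=1$ and recall that $m$ is bounded. If $\kappa<1$, we take $\kappa'$ slightly above $\kappa$ and enlarge $n_0$. These choices are possible because the inequality in \eqref{order} is strict and $\Lambda_m$ takes finitely many values. In both cases,
\begin{equation}
m^3\|\Gamma_t\|_{1+\iota}\le C\zeta.\tag{d.2}
\end{equation}
Using a small $\kappa'$ instead, we find a fixed multiple $m'\ge2m$ of $m$ such that, at order $m'$, (d.2) holds with $\zeta^3$ in place of $\zeta$.

\subsection*{D.2. The Truncation Error}

Fix $\theta$ and the data. Let $U(x)=\PP_\theta[y_t|x_{s-1}=x,\Y_{t-1}]$. Then
\[
(\log U)'(x)=\frac\rho{\omega^2}\big(E_\theta[x_s|x_{s-1}=x,\Y_t]-E_\theta[x_s|x_{s-1}=x,\Y_{t-1}]\big).
\]
Both expectations are averages of the same function $z\mapsto E_\theta[x_s|x_{s-1}=x,x_t=z,\Y_{t-1}]$. Conditioning on $x_{s-1}$ only multiplies $\ell_s$ by a bounded log-concave function. By the reversed form of Lemma 2 i), this function of $z$ is $\Gamma_t$-Lipschitz. Lemma 3 gives $|(\log U)'(x)|\le C\Gamma_t(\Xi_t+|x|)$, so that
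\[
|\log U(x)-\log U(0)|\le C\Gamma_t(\Xi_t^2+x^2).
\]
We have $q_t=\int U\,d\nu$ and $q_t^{(m)}=\int U\,d\tilde\nu$. Here $\nu$ and $\tilde\nu$ are the laws of $x_{s-1}$ when $\psi$ is weighted by $\ell_1\cdots\ell_{t-1}$ and by $\ell_s\cdots\ell_{t-1}$, respectively. Let $\nu^+$ be the probability measure proportional to $U\nu$, which corresponds to the additional weight $\ell_t$. By Jensen's inequality,
\[
\int\log U\,d\nu\le\log q_t\le\int\log U\,d\nu^+,
\]
and similarly for $q_t^{(m)}$. Lemma 3 applies to these four measures. Hence
\begin{equation}
\sup_\Theta|\log q_t^{(m)}-\log q_t|\le C\,\Gamma_t\,\Xi_t^2.\tag{d.3}
\end{equation}
By (d.2) and H\"older's inequality, the right side has expectation at most $C\zeta$. At order $m'$ the bound is $C\zeta^3$.

\subsection*{D.3. Derivatives and Bias of the Block Likelihoods}

Consider any block of $N$ dates $s,\dots,t$. Let $\tilde\PP_\theta$ be the law of its factors and ratings when $y_{s-1}$ is given and $x_s$ is drawn from the stationary distribution. Under this law, $L_{s,t}$ is an exact likelihood. Thus $\nabla^lL_{s,t}/L_{s,t}$ is the conditional expectation of a polynomial in the derivatives of $\sum_rg_r$. By B.1, each $L^p(\tilde\PP_\theta)$ norm of $\nabla^k\log L_{s,t}(\theta)$ is at most $CN^k$ for $k\ge1$.

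We transfer this bound to the true law. For $a$ near $a_0$, and with $v_j=\lambda_j^2/\sigma_j^2$ at $a_0$, we have $|\partial_ap_{jk}|\le Ce^{-0.4v_jx^2}$ and $p_{jk}\ge ce^{-0.6v_jx^2}$. The chi-square divergence for one transition is therefore at most $C|a-a_0|^2$, uniformly in $x$. For the factor, the two precision matrices have bounded inverses and differ by $O(|b-b_0|)$ in operator norm. The two means differ by $O(\sqrt N|b-b_0|)$. The Gaussian integral and successive conditioning give, for $Nd^2\le c$,
\[
\tilde E_\theta(d\tilde\PP_0/d\tilde\PP_\theta)^2\le e^{CNd^2}\le C .
\]
By (a.3), the true law of the block given all earlier factors and ratings is at most $Ce^{f_{s-1}^2/2}\,\tilde\PP_0$. Since $Ee^{f_{s-1}^2/4}<\infty$, any function $A$ of the block satisfies
\begin{equation}
E|A|\le C\max_{y_{s-1}}(\tilde E_0A^2)^{1/2}\le C\max_{y_{s-1}}(\tilde E_\theta A^4)^{1/4}.\tag{d.4}
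\end{equation}
Consequently, for all $k\ge1$ and $p$,
\begin{equation}
\|\nabla^k\log L_{s,t}(\theta)\|_p\le CN^k\quad\text{if }Nd^2\le c.\tag{d.5}
\end{equation}

Let $\xi_t^{(m)}=\nabla\log q_t^{(m)}(\theta_0)$. Since $q_t^{(m)}$ sums to one over $y_t$, we have
\[
E[\xi_t^{(m)}|\Y_{t-1}]=\sum_{y_t}\xi_t^{(m)}(q_t-q_t^{(m)}).
\]
By (d.3) and the inequality $|u-v|\le(u+v)|\log(u/v)|$, the norm of this vector is at most
\[
C\,\Gamma_t\sum_{y_t}(q_t+q_t^{(m)})\,|\xi_t^{(m)}|\,\Xi_t^2 .
\]
Each $L^p$ norm of the sum is at most $Cm^3$. For the part weighted by $q_t$, this follows from Jensen's inequality and (d.5). For the other part, $\Xi_t-X_t$ does not depend on $y_t$, while $\sum_{y_t}q_t^{(m)}|\xi_t^{(m)}|X_t^2$ is a conditional expectation under $\tilde\PP_0$, whose norms are at most $Cm$ by (d.4). By (d.2),
\begin{equation}
E\big|E[\xi_t^{(m)}|\Y_{t-1}]\big|\le C\zeta,\qquad E\big|E[\xi_t^{(m')}|\Y_{t-1}]\big|\le C\zeta^3.\tag{d.6}
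\end{equation}

\subsection*{D.4. Expansion of the Estimator}

For use in Appendix E, we assume at first only that $\zeta\to0$ and $T\zeta^2=O(1)$. By (d.3), $\sup_\Theta|\CL_{m'}-\log L|=O_p(T\zeta^3)=o_p(1)$.

Let $D_t=\log q_t^{(m)}-\log q_t^{(m')}$, so that $E\sup_\Theta|D_t|\le C\zeta$. Let $\mathcal B=\{d\le\zeta^{1/4}\}$, which is eventually contained in $\Theta$. For $l=1,2$ and $k>k_0+2$, Sobolev's inequality rescaled to this ball gives
\[
\sup_{\mathcal B}|\nabla^lD_t|\le C\zeta^{-l/4}\Big(\sup_{\mathcal B}|D_t|+\frac{\zeta^{k/4}}{|\mathcal B|}\int_{\mathcal B}|\nabla^kD_t|\Big).
\]
The bound (d.5) applies on $\mathcal B$, and $\zeta^{k/4}m^k\le C\zeta$. Hence $E\sup_{\mathcal B}|\nabla^lD_t|\le C\zeta^{1-l/4}$.

Put $\Delta^D=T^{-1/2}\sum_t\nabla D_t(\theta_0)$. Interpolation between $L^1$ and $L^4$ gives
\[
\|\nabla D_t(\theta_0)\|_2\le C\zeta^{1/4}m^{2/3}\to0 .
\]
The martingale part of $\Delta^D$ is thus negligible, and by (d.6),
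\begin{equation}
\Delta^D=\frac1{\sqrt T}\sum_tE[\xi_t^{(m)}|\Y_{t-1}]+o_p(1)=O_p(\sqrt T\zeta)+o_p(1).\tag{d.7}
\end{equation}
On $\mathcal B$, Taylor's formula gives $\sum_t[D_t(\theta)-D_t(\theta_0)]=h^\top\Delta^D+O_p(\zeta^{1/2})Td^2$. Outside $\mathcal B$, this sum is $O_p(T\zeta)$, and $T\zeta\le\zeta^{1/2}T\min(d^2,1)$. Since $T\min(d^2,1)\le2G(h)$, we obtain, uniformly on $\Theta$,
\begin{equation}
\CL_m(\theta)-\CL_m(\theta_0)=\log Z(h)+1_{\mathcal B}\,h^\top\Delta^D+o_p(1)\,[1+G(h)].\tag{d.8}
\end{equation}
The left side is nonnegative at $\hat\theta$. By (c.1),
\[
0\le O_p(1)-[c-o_p(1)]\,G(\hat h)+|\Delta^D|\sqrt{2G(\hat h)} .
\]
Thus $G(\hat h)=O_p(1)$, and $|\hat h|^2=T(e^{G(\hat h)/T}-1)=O_p(1)$.

Under Assumption A.3, $\Delta^D=o_p(1)$. By Lemma 4, the criterion (d.8) then equals $h^\top\Delta-\frac12h^\top I_nh+o_p(1)$ uniformly on bounded sets. Comparing its values at $\hat h$ and at $I_n^{-1}\Delta$ gives \eqref{main}. It also gives $2[\CL_m(\hat\theta)-\CL_m(\theta_0)]=\Delta^\top I_n^{-1}\Delta+o_p(1)$. For exact maximum likelihood, the same argument applies directly to $\log Z$. \hfill$\square$

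\subsection*{D.5. Random Initial Ratings}

Condition on $(y_0,x_0)$. Relative to the law used above, the data have density $E[A|\Y_T]$, where $A=\psi(x_1|x_0)/\psi(x_1)$ is bounded by (a.3). All $o_p(1)$ statements are therefore preserved. By Lemma 2 ii),
\[
\|E[A|\Y_T]-E[A|\Y_k]\|_2\le|\rho|^{k-1}\|A\|_2 .
\]
Under the density $E[A|\Y_k]$, the $\xi_t$ with $t>k$ are still martingale differences, so that $\Delta$ has the same normal limit. We let $k\to\infty$ and then integrate over $(y_0,x_0)$, using the uniformity in $y_0$.

\section*{Appendix E: Proof of Proposition 3}

Constants now depend on $m$. For $\tau$ small, the inequality in \eqref{order} holds with $\kappa=1$, so that $\zeta=n^{-m}$ and sufficiency follows from Proposition 2. By (d.1) and (a.4), we can also assume that $\prod_{r=s}^{t-1}W_r$ is bounded in $L^2$.

\subsection*{E.1. The Leading Term of the Bias}

Let $n,t\to\infty$, with $s=t-m$. Put $J_r=J_{xx}(w_{r-1},x_r)$, and let $\xi$ be the $\mu$-component of $\xi_t^{(m)}$. We prove that
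\begin{equation}
n^mE[\xi|\Y_{t-1}]-Y_t\to0\text{ in }L^1,\qquad
Y_t=(1-\rho)\Big(\frac\rho{\omega^2}\Big)^{m+1}\frac{\tau(f_{s-1}-\rho f_s)}{J_s\cdots J_{t-1}}.\tag{e.1}
\end{equation}
Define $A_r(x)=E[\xi|x_r=x,\Y_{t-1}]$ for $s-1\le r\le t-1$. With the notation of D.2, $\int A_{s-1}d\tilde\nu=\sum_{y_t}q_t^{(m)}\xi=0$. Hence
\begin{equation}
E[\xi|\Y_{t-1}]=\int A_{s-1}\,d(\nu-\tilde\nu).\tag{e.2}
\end{equation}
The variable $\xi$ is a difference of two conditional means of affine functions of $x_s,\dots,x_t$. By Lemma 3, $|\xi|\le C\,\Xi_t$. Differentiating the Gaussian kernel and using (d.1), we get $|A'_{t-1}(x)|+|A''_{t-1}(x)|\le C(\Xi_t+|x|)$. Lemmas 2 i) and 3 then give
\begin{equation}
n^{t-1-r}|A_r'(x)|\le C(\Xi_t+|x|)\,W_{r+1}\cdots W_{t-1}.\tag{e.3}
\end{equation}
In particular, $n^m|E[\xi|\Y_{t-1}]|\le C\,\Xi_t^2\,W_s\cdots W_{t-1}$ is uniformly integrable. The stationary sequence $Y_t$ is integrable by E.2 below. It is thus enough to prove (e.1) in probability.

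Apply (b.5) to a block of order $m'$ under $\tilde\PP_0$. Together with (d.4) and $\|\nabla D_t(\theta_0)\|_2\to0$, this gives $\xi-(1-\rho)\eta_t/\omega\to0$ in $L^2$. Therefore
\[
A'_{t-1}(x_{t-1})=\frac\rho\omega E[\xi\eta_t|x_{t-1},\Y_{t-1}]=\frac{\rho(1-\rho)}{\omega^2}+o_p(1).
\]
By the bound on $A''_{t-1}$, the same holds on shrinking neighborhoods of $x_{t-1}$.

For $s\le r\le t-1$, consider the law of the factor at date $r$ given $x_{r-1}=x$ and $\Y_{t-1}$. Its log-density is $\log\ell_r$ plus a concave function whose first two derivatives are $O_p(1)$ on compact sets, by Lemmas 2 and 3. At the true factor value, $(\log\ell_r)'=O_p(\sqrt n)$. The function $-(\log\ell_r)''/n$ equals $J_r+o_p(1)$ on shrinking neighborhoods of that value. It exceeds $cM_r/n$ everywhere, with $n/M_r=O_p(1)$. By Laplace's method, this law concentrates at $x_r$ with variance $(1+o_p(1))/(nJ_r)$, locally uniformly in $x$.

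In the covariance formula of Lemma 2 i), write $A_r$ as a linear function of slope $A_r'(x_r)$ plus a remainder. The contribution of the remainder is at most $\varrho_r$ times the conditional $L^2$ norm of $A_r'-A_r'(x_r)$. By backward induction and (e.3), this contribution is $o_p(n^{-(t-r)})$, and
\[
n^{t-r}A'_{r-1}(x)=\frac{\rho(1-\rho)}{\omega^2}\prod_{v=r}^{t-1}\frac\rho{\omega^2J_v}+o_p(1),
\]
locally uniformly in $x$. Take $r=s$. The laws $\nu$ and $\tilde\nu$ are uniformly strongly log-concave, so their tails are negligible in (e.2), in view of (e.3). By the same concentration argument, their means are $x_{s-1}+o_p(1)$ and $\mu+\rho(x_s-\mu)+o_p(1)$. The difference is $\tau(f_{s-1}-\rho f_s)+o_p(1)$, which proves (e.1).

\subsection*{E.2. The Leading Term Has a Nonzero Mean}

Put $\bar p_k(v)=\Phi(c_{k+1}-v)-\Phi(c_k-v)$ and $\mathcal I(v)=\sum_k\bar p_k'(v)^2/\bar p_k(v)\ge\phi(v)^2$. At the chosen parameter value,
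\[
J_r=\sum_jw_{j,r-1}\,j^2\,\mathcal I(j\tau f_r),\qquad w_{k,r-1}=\sum_jw_{j,r-2}\,\bar p_k(j\tau f_{r-1}).
\]
As $\tau\to0$, the variable $1/J_r$ is bounded in each fixed $L^p$, and the following expansions hold in each $L^p$. With $\bar\jmath=\sum_jj\bar p_j(0)$,
\[
w_{k,r-1}=\bar p_k(0)+\tau\bar\jmath\,\bar p_k'(0)f_{r-1}+O(\tau^2),\qquad J_r=C_0+\tau(C_1f_{r-1}+C_2f_r)+O(\tau^2).
\]
Here $C_0>0$, and summation by parts gives
\[
C_1=\mathcal I(0)\,\bar\jmath\sum_kk^2\bar p_k'(0)=\mathcal I(0)\,\bar\jmath\sum_{k=2}^K(2k-1)\phi(c_k)>0 .
\]
The variable $f_{s-1}-\rho f_s$ is independent of $f_s,f_{s+1},\dots$, and its covariance with $f_{s-1}$ is $1-\rho^2$. Hence
\[
E\,\frac{f_{s-1}-\rho f_s}{J_s\cdots J_{t-1}}=-\tau\,\frac{C_1(1-\rho^2)}{C_0^{m+1}}+O(\tau^2),
\]
and $EY_t\ne0$ for $\tau$ small.

\subsection*{E.3. End of the Proof}

By (e.1) and the ergodic theorem, the $\mu$-component of $T^{-1/2}\sum_tE[\xi_t^{(m)}|\Y_{t-1}]$ is $\sqrt Tn^{-m}[EY_t+o_p(1)]$.

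In case i), Appendix D.4 gives $\hat h=O_p(1)$. The ball $\mathcal B$ eventually contains any bounded set of values of $h$. Thus (d.8) yields $\hat h=I_\infty^{-1}(\Delta+\Delta^D)+o_p(1)$. By (d.7), the $\mu$-component of $\Delta^D$ tends to a nonzero constant. Since $\mu$ forms a diagonal block of $I_\infty$ by itself, i) follows.

In case ii), the martingale part of $T^{-1/2}\partial_\mu\CL_m(\theta_0)$ is $O_p(1)$ by (d.5). Hence this normalized score diverges in probability. By (d.5) and Sobolev's inequality, $\sup_{d\le c}|\nabla^2\CL_m|=O_p(T)$. For any $M$, with probability tending to one, $\CL_m$ therefore has no stationary point in $\{|h|\le M\}$. This set is eventually interior to $\Theta$, and ii) follows.

If $T/n^{2m}$ does not tend to zero, i) or ii) holds along a subsequence, and \eqref{main} fails. \hfill$\square$

\section*{Appendix F: Proof of Proposition 4}

Condition on a factor path with $x_1\ne x_2$; constants can depend on it. Then $w_t^n\to\bar w_t$ in probability. With probability tending to one, $M_t\ge cn$ for all $t\le T$. On this event, by (a.1)--(a.2), the function $n^{-1}\log\ell_t(\cdot\,;a)$ is uniformly strongly concave. Its maximizer $x_t(a)$ is bounded and Lipschitz on $\Theta_a$.

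Let $\mathcal P(a)=\sum_t\log\ell_t(x_t(a);a)$. This is the profile log-likelihood of a smooth model for $n$ independent rating histories with finitely many outcomes, whose parameter $(a,x_1,\dots,x_T)$ lies in a compact set. By Lemma 1, the true value is identified and the information matrix is nonsingular. Classical likelihood theory gives, with $h=\sqrt n(a-a_0)$,
\[
\mathcal P(a)-\mathcal P(a_0)\le O_p(1)-c|h|^2,\qquad\mathcal P(a)-\mathcal P(a_0)=h^\top\sum_tS_t^*-\tfrac12h^\top I^{(T)}h+o_p(1).
\]
The inequality is uniform on $\Theta_a$, the expansion is uniform for bounded $h$, and $\sum_tS_t^*\xrightarrow{d}N(0,I^{(T)})$.

Laplace's method applies to each $L_{s,t}$ uniformly on $\Theta$, by strong concavity and (a.1). Since the factor is Markov, the ratios of Gaussian densities multiply to $\psi(x_1,\dots,x_T)$ for every $m\ge1$. Hence, uniformly on $\Theta$,
\begin{align*}
\CL_m(a,b)={}&\mathcal P(a)-\frac T2\log\frac n{2\pi}+\log\psi(x_1(a),\dots,x_T(a);b)\\
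&-\frac12\sum_t\log\Big[-\frac1n\partial_x^2\log\ell_t(x_t(a);a)\Big]+o_p(1).
\end{align*}
The third and fourth terms are bounded and Lipschitz in $a$, uniformly in $b$. Since $\hat a$ maximizes $\CL_m(\cdot,\hat b)$, we obtain
\[
\sqrt n(\hat a-a_0)=(I^{(T)})^{-1}\sum_tS_t^*+o_p(1).
\]
The case $m=\infty$ shows that the exact log-likelihood has the same local expansion in $a$ as $\mathcal P$. After integration over the factor path, this is local asymptotic mixed normality. The last display is then the expansion of an efficient estimator [Jeganathan (1982)].

Finally, the law of the ratings given $(x_1,\dots,x_T)$ does not depend on $b$. For two values of $b$, the total variation distance between the laws of the data is thus at most that between two fixed nondegenerate Gaussian laws, which is less than one. This rules out consistent estimation of any component of $b$. \hfill$\square$

\end{document}
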